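\documentclass[nofootinbib,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\hee}{\|h_{ee}\|}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Multi-lepton signals of lepton number violation from fermion decays
to long-lived charged scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-loop neutrino mass models with multiply charged states predict long-lived
particles and multi-lepton events with lepton number violation (LNV). In the
prototype model of Arbel\'aez, Cottin, Helo and Hirsch, the LNV signal studied
so far comes from pairs of quadruply charged scalars. We derive the widths of
this scalar analytically and show that the LNV fraction exceeds 20\% only in a
window of the quartic coupling $\lambda_5$ that spans a factor 2.8. We then
show that the triply charged fermion of the same model gives an LNV signal
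which is not confined to this window. For an example spectrum, and fermion
Yukawa couplings of equal size, more than 20\% of the fermion pairs give an LNV
event over four decades, $10^{-4}\le\lambda_5\le1$, if the coupling $h_{ee}$
that lets the scalars decay obeys $\hee\lambda_5\ge2\times10^{-5}$. For
$\lambda_5\ge0.03$ the bound holds however small $h_{ee}$ is, even if the
scalar leaves the detector. At $\lambda_5=0.1$ the corresponding fraction for
scalar pairs is below $10^{-13}$.
\end{abstract}

\maketitle

\section{Introduction}

Collider evidence for lepton number violation (LNV) requires a final state in
which lepton number can be counted. The classic example is a pair of same-sign
leptons with jets \cite{Keung}. Radiative neutrino mass models offer richer
possibilities. Final states such as $6l+2W$, produced by competing decays of
exotic scalars and fermions, were identified in $d=7$ loop models in
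\cite{Cepedello}. Arbel\'aez, Cottin, Helo and Hirsch \cite{ACHH} found this
signal in a much simpler $d=5$ model, whose quadruply charged scalar $H^{4+}$
can in addition be long-lived. Track searches for such particles were studied
further in \cite{HMS,Altakach}, and a related model in \cite{Avnish}.

The LNV process of \cite{ACHH} is
\begin{equation}\label{eq:old}
pp\to H^{4+}H^{4-}\to(4l^\pm)\,(2l^\mp\,2W^\mp).
\end{equation}
It has two limitations. First, the widths of the two decay modes must be
similar. Once neutrino masses are fixed, this singles out a special value of
one quartic coupling, $\lambda_5$. Second, both scalars must decay inside the
detector, although this special value is the one at which they live longest.
The first limitation was stressed again for a dark matter variant of the model
in \cite{DM}. It also appears in the type-II seesaw, where
$l^\pm l^\pm W^\mp W^\mp$ is visible only in a window of the triplet vacuum
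expectation value \cite{Perez,Babu,Bolton,Chiang}.

In this paper we show that the model of \cite{ACHH}, with no additional field,
has an LNV signal that extends far beyond this window. The signal starts from
the triply charged fermion:
\begin{equation}\label{eq:new}
pp\to F^{3+}F^{3-}\to(l^+S_1^{2+})\,(l^+H^{4-}),
\end{equation}
or the conjugate process. The rate of (\ref{eq:new}) is set by a ratio of two
Yukawa couplings and does not involve $\lambda_5$. If $S_1^{2+}\to l^+l^+$,
only one long-lived particle has to decay, and it can do so through its
dominant mode. If $S_1^{2+}$ turns into $H^{4+}$ instead, no long-lived particle
has to decay at all. Combining the two cases gives a lower bound on the LNV
fraction that is independent of the lifetime. The fermion must be heavier than
both scalars, and its two Yukawa couplings must be comparable. To our
knowledge this channel of the model has not been studied.

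To prove the bound we need the four-body widths of $H^{4+}$. These have so far
been estimated or computed numerically \cite{ACHH,HMS}. We derive them in
section \ref{sect:model}. In section \ref{sect:len} we use them to quantify the
window for the process (\ref{eq:old}). Section \ref{sect:F} contains the main
result and section \ref{sect:ex} applies it to an example spectrum. We end with
a discussion of its scope.

\section{The Model}
\label{sect:model}

The model \cite{ACHH} realises the one-loop topology $T_3$ of \cite{Bonnet}.
It contains two scalars, $S_1\sim(1,1,2)$ and $S_3\sim(1,3,3)$, and one or
more vector-like fermions, $F_k\sim(1,2,5/2)$ and $\bar F_k\sim(1,2,-5/2)$.
With $\ell^a=\epsilon^{ab}L_b$, the terms we need are
\begin{align}\label{eq:lag}
-{\cal L}\supset{}& m_FF_{ka}\bar F_k^a
+(h_{ee})_{\alpha\beta}\,e^c_\alpha e^c_\beta S_1^\dagger
+h_{k\alpha}\,\ell^a_\alpha F_{ka}S_1^\dagger
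+\bar h_{k\alpha}\,\ell^a_\alpha\bar F^b_k(S_3)_{ab}\nonumber\\
&+\lambda_5\,S_1H_aH_b(S_3)_{ab}^*+{\rm h.c.}
\end{align}
Here $(S_3)_{11}=H^{4+}$, $(S_3)_{12}=H^{3+}/\sqrt2$ and $(S_3)_{22}=H^{2+}$.
The flavour vectors $h_k$ and $\bar h_k$ make up the matrices $h_F$ and
$h_{\bar F}$ of \cite{ACHH}. The symmetric matrix $h_{ee}$ is the ``exit'':
without it the lightest new particle is stable. We take $\lambda_5>0$ and write
$\|X\|^2=\Tr X^\dagger X$. If there are several fermions, we take their mass
splittings to be small compared with $m_F$ but large compared with their
widths.

Let $m$ be the triplet mass and $M$ the singlet mass, with $m<M,m_F$, and define
\begin{equation}
R=\frac{M^2}{m^2},\qquad \rho=\frac{m_F^2}{m^2},\qquad r=\frac{m_W^2}{m^2}.
\end{equation}
The two doubly charged states mix through an angle of magnitude
$\theta=\lambda_5v^2/[2(M^2-m^2)]$, with $v=246$ GeV. Amplitudes are computed
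at tree level and to first order in $\theta$. We neglect lepton masses and use
the narrow-width approximation. The GeV-sized splittings within the triplet
are kept only for transitions between its members.

\subsection*{Neutrino masses and the triplet spectrum}

Define the flavour matrices $N$, $C$ and the number $\kappa\ge0$ by
\begin{equation}
N=\frac1{m_F}\sum_k\bar h_kh_k^T,\qquad C=N+N^T,\qquad
\kappa=\frac{\|N-N^T\|^2}{\|C\|^2}.
\end{equation}
To first order in $\theta$, and up to a sign, the one-loop mass matrix of
\cite{ACHH} is
\begin{equation}\label{eq:mnu}
m_\nu=\frac{\lambda_5v^2J}{32\pi^2}\,C,\qquad
J=\frac{m_F^2\,[f(M^2/m_F^2)-f(m^2/m_F^2)]}{M^2-m^2},\qquad
f(x)=\frac{x\ln x}{x-1}.
\end{equation}
Hence $\|C\|=32\pi^2\bar m/(\lambda_5v^2J)$, where $\bar m^2=\sum_im_{\nu_i}^2$.

If $h_k=\bar h_k$ for all $k$, then $\kappa=0$. For a single fermion, $m_FC$
has the two singular values $|h||\bar h|\pm|h^\dagger\bar h|$ (compare
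\cite{Cepedello}), and
$m_F^2\|N-N^T\|^2=2(|h|^2|\bar h|^2-|h^\dagger\bar h|^2)$. In terms of the two
non-zero neutrino masses $m_a$ and $m_b$, this gives
\begin{equation}\label{eq:single}
|h||\bar h|=\frac{16\pi^2m_F(m_a+m_b)}{\lambda_5v^2J},\qquad
\kappa=\frac{2m_am_b}{m_a^2+m_b^2}\le1 .
\end{equation}

At tree level, the quartic coupling $\lambda_{3b}$ of \cite{ACHH} lowers the
mass by $\lambda_{3b}v^2/(8m)$ for each added unit of charge. Gauge loops add
\cite{Cirelli}
\begin{equation}\label{eq:split}
m_Q-m_{Q-1}=\frac{\alpha_2}{2}\left[(2Q-1)s_W^2m_Z+(2Q-1-2Y)(m_W-m_Z)\right].
\end{equation}
For $Y=3$ this is 2.2 GeV at $Q=4$ and 1.9 GeV at $Q=3$. Thus $H^{4+}$ is the
lightest member if $\lambda_{3b}\gtrsim0.3\,(m/{\rm TeV})$, which we assume.

The heavier members decay to their neighbours through a virtual $W$, as in any
electroweak multiplet \cite{Cirelli,DiLuzio}. For a mass gap $\delta$, the
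amplitude of the electron channel is $8G_Fm\,\bar u\gamma^0P_Lv$, and its width
is
\begin{equation}\label{eq:beta}
\Gamma_\beta=\frac{2G_F^2\delta^5}{15\pi^3}.
\end{equation}
As in pion beta decay, there is no chiral suppression, contrary to the
assumption made in \cite{HMS}. Already $\delta=1$ GeV gives $c\tau<0.4$ mm.
For such gaps only $H^{4+}$ can be long-lived.

\subsection*{Four-body decays of $H^{4+}$}

The singlet decays to lepton pairs with width $\Gamma_S^{ll}=\hee^2M/(8\pi)$.
Every decay of a triplet state to standard model particles ends with a virtual
$S_1$ making this transition. Factorising the phase space at the $S_1$ line gives
\begin{equation}\label{eq:master}
\Gamma(H\to X\,l^+l^+)=\frac{\hee^2}{8\pi^2}\int_0^1
\frac{x\,dx}{(R-x)^2}\,\hat\Gamma(x),
\end{equation}
where $\hat\Gamma(x)$ is the width of $H\to X+S_1$ for a singlet of squared mass
$xm^2$. When $X$ contains leptons, these have the opposite helicity to the exit
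leptons, so there is no interference between the two pairs.

For $H^{4+}$, the system $X$ consists of two particles with momenta $k_1$ and
$k_2$. Let $P$ be the parent momentum and $q=P-k_1-k_2$. We use the variables
$t=(P-k_1)^2$, $u=(P-k_2)^2$ and $s=(k_1+k_2)^2$, all in units of $m^2$. Then
\begin{equation}\label{eq:dalitz}
\hat\Gamma=\frac{m}{512\pi^3}\int dt\,du\,\sum|{\cal A}|^2 .
\end{equation}
This includes a factor $1/2$, so lepton flavours are summed over ordered pairs.

\emph{Decay to four leptons.} Exchange of $F^{3+}$ in the $t$ and $u$ channels
gives, up to a phase,
\begin{equation}
{\cal A}_{\gamma\delta}=m\sqrt s\,(N_{\gamma\delta}\,d_t+N_{\delta\gamma}\,d_u),
\qquad d_t=\frac{\rho}{\rho-t}.
\end{equation}
The symmetric and antisymmetric parts of $N$ are orthogonal in the flavour sum.
With $d_\pm=(d_t\pm d_u)/2$ we obtain
\begin{equation}\label{eq:G4l}
\Gamma_{4l}=\frac{\hee^2\|C\|^2m^3}{4(4\pi)^5}\,I_L,\qquad
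I_L=\int_0^1\frac{x\,dx}{(R-x)^2}\int dt\,du\;s\,(d_+^2+\kappa d_-^2).
\end{equation}
Let $\Lambda(a,b,c)=a^2+b^2+c^2-2ab-2ac-2bc$. The remaining integral without
propagators is the decreasing function
\begin{equation}\label{eq:b}
b(x)\equiv\int dt\,du\,s=\int_0^{(1-\sqrt x)^2}\!ds\,s\,\Lambda^{1/2}(1,x,s)
=\frac{1+9x-9x^2-x^3+6x(1+x)\ln x}{6},
\end{equation}
with $\int_0^1x\,b\,dx=1/720$. Since $1\le d_{t,u}\le\rho/(\rho-1)$ and
$d_+^2+d_-^2=(d_t^2+d_u^2)/2$,
\begin{equation}\label{eq:ILb}
I_L\ge\frac1{720R^2}\quad\text{for all }\kappa,\qquad
I_L\le\frac{\rho^2}{720(R-1)^2(\rho-1)^2}\quad\text{for }\kappa\le1 .
\end{equation}

\emph{Decay to two leptons and two $W$ bosons.} We keep the full dependence on
$m_W$ and set $m=1$ in the kinematics. In unitary gauge there is a contact
diagram and there are two diagrams with $H^{3+}$ exchange. All three are
followed by a virtual $H^{2+}$ that mixes into $S_1$. Up to a sign their sum is
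\begin{equation}
{\cal A}=\frac{2\lambda_5r}{1-x}\,\epsilon^*_{1\mu}\epsilon^*_{2\nu}V^{\mu\nu},
\qquad
V^{\mu\nu}=2g^{\mu\nu}+\frac{a_1^\mu c_2^\nu}{1-t}+\frac{c_1^\mu a_2^\nu}{1-u},
\end{equation}
where $a_i=2P-k_i$ and $c_i=2q+k_i$. Using $k_1\cdot a_1=1-t$ and
$k_1\cdot c_1=u-x$, one finds
\begin{equation}
k_{1\mu}V^{\mu\nu}=\frac{1-x}{1-u}\,a_2^\nu,\qquad
k_{1\mu}k_{2\nu}V^{\mu\nu}=1-x,
\end{equation}
and similarly for $k_2$. As $a_1^2=2+2t-r$, the polarisation sum is
$\sum|{\cal A}|^2=4\lambda_5^2K$, with
\begin{equation}\label{eq:K}
K=1-\eta(t)-\eta(u)+\frac{r^2\,V_{\mu\nu}V^{\mu\nu}}{(1-x)^2},\qquad
\eta(t)=\frac{r\,(2+2t-r)}{(1-t)^2}.
\end{equation}
Therefore
\begin{equation}\label{eq:GWW}
\Gamma_{WW}=\frac{\hee^2\lambda_5^2\,m}{(4\pi)^5}\,I_W,\qquad
I_W=\int_0^1\frac{x\,dx}{(R-x)^2}\int dt\,du\,K .
\end{equation}

For $r\to0$ we have $K\to1$ and $\int dt\,du=(1-x^2)/2+x\ln x$, which gives
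\begin{equation}
I_W\to2R\,{\rm Li}_2\!\left(\frac1R\right)
+\frac{(R-1)(3R+1)}2\ln\frac R{R-1}-\frac{3R}2-\frac74
=\frac1{72R^2}+{\cal O}(R^{-3}).
\end{equation}
If in addition $M,m_F\gg m$, the two widths become
\begin{equation}\label{eq:limit}
\Gamma_{4l}\to\frac{\hee^2\|C\|^2m^7}{2880\,(4\pi)^5M^4},\qquad
\Gamma_{WW}\to\frac{\hee^2\lambda_5^2m^5}{72\,(4\pi)^5M^4}.
\end{equation}
These can be checked with massless four-body phase space, for which
$\Gamma=m^3\langle|{\cal M}|^2\rangle/[48(4\pi)^5]$,
$\langle s_{12}\rangle=m^2/6$ and $\langle s_{12}s_{34}\rangle=m^4/60$. The
estimates in \cite{ACHH,HMS} scale in the same way but have larger prefactors.
We have not compared with the numerical output used in those papers.

The $W$ mass matters at LHC masses, so we need a lower bound on $I_W$ at finite
$r$. The vectors $a_i$ and $c_i$ are future-directed and timelike. Every term in
$V_{\mu\nu}V^{\mu\nu}$ is therefore positive, and $K\ge1-\eta(t)-\eta(u)$.
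We first use $K\ge0$ to replace $(R-x)^{-2}$ by $R^{-2}$. We then insert this
inequality and use the symmetry $t\leftrightarrow u$.

At fixed $t$ and $x$, the range of $u$ has length
$\Lambda^{1/2}(1,t,r)\Lambda^{1/2}(t,r,x)/t$, and
$\Lambda(1,t,r)=(1-t)^2(1-\eta)$. Integrating over $u$ and $x$ gives
\begin{equation}
72R^2I_W\ge\int_r^{(1-\sqrt r)^2}dt\;12t^2(1-t)\;6b(r/t)\;
\sqrt{1-\eta}\,(1-2\eta).
\end{equation}
Let $r\le0.003$, which holds for $m\ge1.5$ TeV.
\begin{itemize}
\item On $0.3\le t\le0.7$ we have $6b\ge0.80$ and $\eta\le0.114$, so that
$\sqrt{1-\eta}\,(1-2\eta)\ge0.72$. The integral of $12t^2(1-t)$ over this
interval is 0.568. The interval thus contributes at least 0.32.
\item The integrand is negative only for $\eta>1/2$, which requires
$(1-t)^2<8r$. There $6b\le1$ and $\sqrt{1-\eta}\,|1-2\eta|\le0.28$. This region
contributes at least $-0.28\times48r>-0.05$.
\end{itemize}
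The sum exceeds $1/4$, and so
\begin{equation}\label{eq:IWb}
I_W\ge\frac1{288R^2}\qquad(m\ge1.5\ {\rm TeV}).
\end{equation}

\subsection*{Other decays}

Before they cascade to $H^{4+}$, the heavier triplet members can also decay
directly through the mixing. Their leading modes have
\begin{align}
\Gamma(H^{2+}\to l^+l^+)&=\frac{\hee^2\theta^2m}{8\pi},\\
\Gamma(H^{3+}\to W^+l^+l^+)&\le\frac{\hee^2\lambda_5^2v^2}{128\pi^3m}
\left[(2R-1)\ln\frac R{R-1}-2\right].
\end{align}
The second line follows from (\ref{eq:master}), because
$\sum|{\cal A}|^2=\lambda_5^2v^2\Lambda(1,x,r)/(1-x)^2\le\lambda_5^2v^2$. We call
the sum of these two widths $\Gamma_{\rm dir}$. By $SU(2)_L$ invariance, each
heavier member also decays to four leptons, including neutrinos, with width
$\Gamma_{4l}$.

For $M>m+m_W$ the same vertex as in $H^{3+}\to W^+S_1$ gives
\begin{equation}\label{eq:GSW}
\Gamma_S^W\equiv\Gamma(S_1^{2+}\to H^{3+}W^-)
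=\frac{\lambda_5^2v^2\,\Lambda^{3/2}(M^2,m^2,m_W^2)}{16\pi M^3(M^2-m^2)^2}.
\end{equation}
Further modes with a triplet state and $W$, $Z$ or Higgs bosons add to this.
Finally, for $M<m_F$ the singlet can decay to a triplet state and two leptons
through a virtual $F$. Crossing the four-lepton amplitude and summing over the
three triplet members gives, for $\kappa\le1$,
\begin{equation}\label{eq:GSY}
\Gamma_S^Y\le\frac{3\|C\|^2M^3}{512\pi^3}\,
\frac{m_F^4}{(m_F^2-M^2)^2}\;b(1/R).
\end{equation}
The integral in (\ref{eq:b}) shows that $b(x)\le(1-x)(1-\sqrt x)^4/2$.

\section{Results}

\subsection{Decay lengths and LNV from scalar pairs}
\label{sect:len}

Eliminating $\|C\|$ with (\ref{eq:mnu}), the two widths of $H^{4+}$ become
\begin{equation}\label{eq:sum}
\Gamma_{WW}=\Gamma_0\,\frac{\lambda_5^2}{\lambda_*^2},\qquad
\Gamma_{4l}=\Gamma_0\,\frac{\lambda_*^2}{\lambda_5^2},
\end{equation}
where
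\begin{equation}\label{eq:G0}
\Gamma_0=\frac{\hee^2\,\bar m\,m^2\sqrt{I_LI_W}}{(4\pi)^3v^2J},\qquad
\lambda_*^2=\frac{(4\pi)^2\,\bar m\,m}{v^2J}\sqrt{\frac{I_L}{I_W}} .
\end{equation}
Their product is independent of $\lambda_5$ and proportional to
$\sum m_{\nu_i}^2$, as for the two modes of the doubly charged scalar in the
type-II seesaw \cite{Perez}. The Yukawa texture enters only through $\kappa$.

At fixed $\kappa$ the lifetime is largest at $\lambda_5=\lambda_*$, where
$\tau_{\max}=1/(2\Gamma_0)$. From (\ref{eq:ILb}) and (\ref{eq:IWb}), for
$m\ge1.5$ TeV, any $\lambda_5$ and any texture,
\begin{equation}\label{eq:ctau}
c\tau\le0.11\ {\rm m}\times\frac{JR^2}{\hee^2}
\left(\frac{1\ {\rm TeV}}m\right)^2\left(\frac{0.05\ {\rm eV}}{\bar m}\right).
\end{equation}

Let $\epsilon={\rm Br}(H^{4+}\to4l^+)=[1+(\lambda_5/\lambda_*)^4]^{-1}$. The
fraction of scalar pairs that decay as in (\ref{eq:old}) is
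\begin{equation}\label{eq:PH}
P_H=2\epsilon(1-\epsilon)=\frac12\left(\frac\tau{\tau_{\max}}\right)^2 .
\end{equation}
This makes quantitative the observation of \cite{ACHH} that LNV is largest where
the decay length is largest. It also shows how narrow the window is.
The condition $P_H\ge0.2$ is equivalent to
$(\lambda_5/\lambda_*)^4+(\lambda_*/\lambda_5)^4\le8$, that is
\begin{equation}\label{eq:window}
0.60\lesssim\lambda_5/\lambda_*\lesssim1.68 .
\end{equation}
Above the window, $P_H\le2(\lambda_*/\lambda_5)^4$.

Suppose a scalar is reconstructed only if it decays within a proper time $T$.
Then $P_H$ is multiplied by $(1-e^{-T/\tau})^2$, and the result is at most
$2\Gamma_0^2T^2$ for every $\lambda_5$. The visible signal therefore falls like
$\hee^4$ for a small exit coupling.

\subsection{LNV from fermion pairs}
\label{sect:F}

We now take $m_F>M>m+m_W$. Each fermion then has three two-body modes. From
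(\ref{eq:lag}),
\begin{align}
\Gamma(F_k^{3+}\to l^+S_1^{2+})&=\frac{|h_k|^2m_F}{32\pi}\,\phi_1,&
\phi_1&=(1-M^2/m_F^2)^2,\nonumber\\
\Gamma(F_k^{3+}\to l^-H^{4+})=2\,\Gamma(F_k^{3+}\to\nu H^{3+})
&=\frac{|\bar h_k|^2m_F}{32\pi}\,\phi_3,&
\phi_3&=(1-m^2/m_F^2)^2 .\label{eq:GF}
\end{align}
Let $B_1$ and $B_4$ be the branching ratios into $l^+S_1^{2+}$ and $l^-H^{4+}$.
The process (\ref{eq:new}) and its conjugate make up a fraction
\begin{equation}\label{eq:B}
2B_1B_4=\frac43\,\frac z{(1+z)^2},\qquad
z=\frac{2\,|h_k|^2\phi_1}{3\,|\bar h_k|^2\phi_3},
\end{equation}
of all $F_k^{3+}F_k^{3-}$ pairs. This can be as large as $1/3$ and involves
neither $\lambda_5$ nor $h_{ee}$. We check in section \ref{sect:ex} that
transitions to $F^{2+}$ change it very little.

After (\ref{eq:new}), two classes of events establish LNV.

\emph{Class A.} The singlet gives two positive leptons, either directly or
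through a direct decay of $H^{2+}$ or $H^{3+}$. The $H^{4-}$ decays to
$2l^-2W^-$ within the time $T$. In the simplest case,
\begin{equation}\label{eq:A}
pp\to l^+l^+l^+l^++H^{4-},\qquad H^{4-}\to l^-l^-W^-W^- .
\end{equation}
This is the $6l+2W$ final state of (\ref{eq:old}), with lepton number $-2$.
Here, however, the four same-sign leptons are prompt, and only one long-lived
particle has to decay.

\emph{Class B.} The singlet emits bosons and ends as an $H^{4+}$, for example
through $S_1^{2+}\to H^{3+}W^-$ and $H^{3+}\to H^{4+}\pi^-$:
\begin{equation}\label{eq:Bclass}
pp\to l^+l^++H^{4+}H^{4-}+\text{bosons}.
\end{equation}
Whatever lepton number is assigned to $H^{4+}$, it cancels between particle and
antiparticle. The event thus has lepton number $-2$, even if both scalars leave
the detector as highly ionising tracks. If both decay to $2l\,2W$, the event
contains six charged leptons and still has lepton number $-2$.

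Let $P_F$ be the fraction of fermion pairs in class A or B, including the
conjugate events. Like $P_H$, it is defined before the decays of real or virtual
$W$, $Z$ and Higgs bosons and of $\tau$ leptons. At that stage neither class
contains a neutrino. The decay modes of section \ref{sect:model} show that an
event of type (\ref{eq:new}) can be lost in only two ways.

First, some scalar may decay through a virtual $F$, which can restore lepton
number. There are at most two quadruply charged scalars in the event, and each
does so with probability $\epsilon$. The singlet does so with probability at
most $\Gamma_S^Y/\Gamma_S^W$. Each of $H^{2+}$ and $H^{3+}$ does so with
probability at most $\Gamma_{4l}/\Gamma_\beta$, where $\Gamma_\beta$ is evaluated
at the smaller gap. The total is at most $2\epsilon+\epsilon'$, with
\begin{equation}
\epsilon'=\frac{\Gamma_S^Y}{\Gamma_S^W}+\frac{2\Gamma_{4l}}{\Gamma_\beta}.
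\end{equation}

Second, the singlet's decay chain may take the exit before it reaches $H^{4+}$,
\emph{and} the $H^{4-}$ may survive beyond $T$. These two occurrences are
independent. Their probabilities are at most
\begin{equation}
\min(1,p)\quad\text{with}\quad
p=\frac{\Gamma_S^{ll}}{\Gamma_S^W}+\frac{\Gamma_{\rm dir}}{\Gamma_\beta},
\qquad\text{and}\qquad e^{-\Gamma_{WW}T}.
\end{equation}
The first is small for a small exit coupling and the second for a large one.
Since $we^{-w}\le1/e$, we have $p\,e^{-\Gamma_{WW}T}\le p/(e\,\Gamma_{WW}T)$.

Adding the two losses gives our main result:
\begin{equation}\label{eq:main}
\boxed{\;P_F\ge2B_1B_4\,\bigl(1-2\epsilon-\epsilon'-\epsilon_T\bigr),\qquad
\epsilon_T=\min\left\{e^{-\Gamma_{WW}T},\
\frac{p}{e\,\Gamma_{WW}T}\right\}.\;}
\end{equation}
Both $p$ and $\Gamma_{WW}$ are proportional to $\hee^2$. The second entry of the
minimum is therefore \emph{independent of the exit coupling}. It is the sum of a
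term proportional to $\lambda_5^{-4}$ and a term that contains neither
$\lambda_5$ nor $h_{ee}$. Every loss in (\ref{eq:main}) is non-increasing in
$\lambda_5$. The window (\ref{eq:window}) has thus been replaced by a threshold.

\subsection{An example spectrum, current limits and future expectations}
\label{sect:ex}

Consider the minimal model with one fermion, and choose
\begin{equation}\label{eq:point}
(m,M,m_F)=(1.5,\,1.7,\,2.0)\ {\rm TeV},\qquad |h|=|\bar h|,\qquad
cT=0.3\ {\rm m}.
\end{equation}
We use normal ordering, $m_a=0.050$ eV and $m_b=0.009$ eV, and we take
$\hee\le1$. Both triplet gaps are taken to be at least 3.5 GeV, which
$\lambda_{3b}\simeq1.2$ achieves. A scalar with $\beta\gamma\le1$ travels at most
0.3 m in the time $T$, and so stays within the inner tracker.

At this point $R=1.284$, $\rho=1.778$, $J=0.666$, $\theta=0.047\lambda_5$,
$\phi_1=0.0770$ and $\phi_3=0.1914$. Equations (\ref{eq:ILb}) and
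(\ref{eq:IWb}) give $I_L\le0.09$ and $I_W\ge2.1\times10^{-3}$. Table
\ref{tab:w} lists the resulting widths.

\begin{table}[h]
\begin{tabular}{ll@{\qquad\quad}ll}
\hline
$\Gamma_{WW}$ & $\ge1.0\times10^{-5}\,\hee^2\lambda_5^2$ &
$\Gamma_{4l}$ & $\le3.9\times10^{-23}\,\hee^2/\lambda_5^2$\\
$\Gamma_S^W$ & $\ge0.12\,\lambda_5^2$ &
$\Gamma_S^Y$ & $\le4.2\times10^{-23}/\lambda_5^2$\\
$\Gamma_\beta$ & $\ge3.0\times10^{-10}$ &
$\Gamma_{\rm dir}$ & $\le0.14\,\hee^2\lambda_5^2$\\
$\Gamma_S^{ll}$ & $=67.6\,\hee^2$ &
$\Gamma_F$ & $=3.3\times10^{-9}/\lambda_5$\\
\hline
\end{tabular}
\caption{\label{tab:w}Widths in GeV for the spectrum (\ref{eq:point}).
$\Gamma_F$ is the sum of the widths (\ref{eq:GF}), with the Yukawa couplings
fixed by (\ref{eq:single}).}
\end{table}

Equation (\ref{eq:B}) gives $2B_1B_4=0.222$. The transition to $F^{2+}$ has a
gap of 1.7 GeV by (\ref{eq:split}). Its electron channel has half the width
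(\ref{eq:beta}). Counting five lepton and quark channels, its total width is
about $2\times10^{-11}$ GeV. It therefore lowers $2B_1B_4$ by a relative amount
of less than $0.02\,\lambda_5$.

With $T=1.52\times10^{15}\ {\rm GeV}^{-1}$, the losses obey
\begin{equation}
\epsilon\le\frac{3.9\times10^{-18}}{\lambda_5^4},\qquad
\epsilon_T\le\min\left\{e^{-1.5\times10^{10}\hee^2\lambda_5^2},\
\frac{1.4\times10^{-8}}{\lambda_5^4}+0.012\right\}.
\end{equation}
For $\lambda_5\ge10^{-4}$ we have $2\epsilon\le0.078$ and $\epsilon'<10^{-4}$.
The first entry of $\epsilon_T$ is below 0.003 if
$\hee\lambda_5\ge2\times10^{-5}$. The second is below 0.03 if
$\lambda_5\ge0.03$. Equation (\ref{eq:main}) then gives
\begin{equation}\label{eq:final}
P_F>0.20\quad\text{for}\quad
\begin{cases}
10^{-4}\le\lambda_5\le1, & \hee\lambda_5\ge2\times10^{-5},\\[2pt]
0.03\le\lambda_5\le1, & \text{any }\hee\le1 .
\end{cases}
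\end{equation}
The first line covers four decades in $\lambda_5$, against less than half a
decade in (\ref{eq:window}). The second line includes the limit of a stable
$H^{4+}$, in which (\ref{eq:old}) is invisible. At the same point, scalar pairs
have $P_H\le7.8\times10^{-18}/\lambda_5^4$. This is below $10^{-5}$ at
$\lambda_5=10^{-3}$ and below $10^{-13}$ at $\lambda_5=0.1$.

The Yukawa couplings need not be exactly equal. For this spectrum,
$2B_1B_4>0.05$ throughout $0.4\le|h|/|\bar h|\le9$.

The fermions are produced through their gauge interactions. At equal mass their
pair production rate exceeds that of $H^{4+}$. For instance, the same
36~fb$^{-1}$ search for stable particles corresponds to limits of 1130 GeV for
$F^{3+}$ and about 920 GeV for $H^{4+}$ \cite{HMS}. With 139~fb$^{-1}$, ATLAS
excludes stable fermions of charge 2 to 7 up to masses between 1060 and 1600 GeV,
depending on the charge \cite{ATLAS}. Our fermions decay promptly, but they and
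the heavier scalars add to the $H^{4+}$ yield in such searches. We have not
carried out this recast.

The number of LNV events from each fermion is $P_F$ times the number of pairs
produced, times branching ratios and efficiencies. For (\ref{eq:A}), requiring
two hadronic $W$ decays costs a factor 0.45, just as for (\ref{eq:old}). The
four prompt same-sign leptons provide a trigger. Two of them reconstruct $M$,
and three reconstruct $m_F$.

\section{Summary and discussion}

We have derived the four-body widths of the quadruply charged scalar in the
one-loop model of \cite{ACHH}, including the mediator propagators and the $W$
mass. They fix the maximal lifetime in terms of the neutrino masses, the
spectrum and the exit coupling. They also show that scalar pairs give a large
LNV fraction only within a narrow range of $\lambda_5$.

Fermion pairs give the same multi-lepton final state far above this range. Their
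LNV fraction obeys the bound (\ref{eq:main}), which in our example exceeds 20\%
over four decades of $\lambda_5$. At large $\lambda_5$ the bound does not depend
on the lifetime of the scalar. A small exit coupling moves events from class A
to class B, and LNV remains visible.

The result has conditions. The fermion must be heavier than both scalars and
light enough to be produced, and $\lambda_5$ must lie above $\lambda_*$. The two
Yukawa couplings must also be comparable, which neutrino data do not require:
the rescaling $h_k\to c\,h_k$, $\bar h_k\to\bar h_k/c$ leaves $m_\nu$ unchanged
\cite{Cordero}. The choice $|h_k|=|\bar h_k|$ is the one that minimises
$|h_k|^2+|\bar h_k|^2$ along this direction.

Some condition of this kind is needed in any pair-production signal. Suppose a
particle decays to lepton number $L$ with probability $B_L$, and its
antiparticle independently decays to $-L$ with the same probability. The LNV
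fraction is then $1-\sum_LB_L^2$, which is large only if two modes compete. For
scalar pairs the competition is between a quartic coupling and a product of
Yukawa couplings, and it fixes $\lambda_5$. For fermion pairs it is between two
Yukawa couplings of the same particle, and it leaves $\lambda_5$ free.

Equation (\ref{eq:B}) uses only the $SU(2)_L$ structure of the loop. It therefore
also holds in the leptoquark variant of \cite{ACHH}, where the fermions are
produced strongly. All our bounds are leading-order statements about event
fractions. Turning them into a mass reach requires production cross sections
and a detector simulation, which we have not attempted.

\end{document}
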